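\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ext}{{\textstyle\bigwedge^3}}
\newcommand{\cl}[1]{\langle #1\rangle}

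\title{Undecidability of solvable cobordism of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine's invariants decide whether two knots are algebraically concordant. For $\mu$-component links, two stages of the solvable filtration are defined by hermitian forms over $\Z[\Z^\mu]$, namely $0.5$-solvable cobordism and $1$-solvable cobordism. We prove that no algorithm decides whether two links in $S^3$ are $1$-solvable cobordant. One of the links can be fixed. The other can be assumed to be $0.5$-solvable cobordant to it, and the homology surgery and Blanchfield invariants of the pair can be assumed to vanish. The proof encodes the halting problem in the isomorphism problem for a trilinear form on the localised multivariable Alexander module.
\end{abstract}

\maketitle

\section{Introduction}

A concordance between $\mu$-component links $L,L'\subset S^3$ yields a homology cobordism between their exteriors $X_L$ and $X_{L'}$. The solvable filtration of Cochran, Orr and Teichner~\cite{COT}, in the relative form due to Cha~\cite{Cha}, approximates such a cobordism by a $4$-manifold $W$ that has the correct first homology and whose second homology is algebraically inessential. Two of its stages involve only the intersection form of $W$ over the commutative ring $\Lambda:=\Z[\Z^\mu]$.
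\begin{enumerate}
\item The links are \emph{$0.5$-solvable cobordant} if $W$ can be chosen to have a lagrangian over $\Lambda$, with duals over $\Z$.
\item They are \emph{$1$-solvable cobordant} if the duals also exist over $\Lambda$.
\end{enumerate}
For knots, the first relation is algebraic concordance, which is decided by Levine's invariants~\cite{Lev1,Lev2}. Cimasoni, Conway and Simian~\cite{CCS,Sim} recently began to build the corresponding theory for links. To two links and a meridional homomorphism $\varphi$, they attach a homology surgery invariant $\lambda(L,L',\varphi)$ and a Blanchfield invariant $\Bl(L,L',\varphi)$. The former obstructs the first relation~\cite[Section 1.6]{CCS}, while Kim~\cite{Kim} showed that Alexander polynomials and Blanchfield forms obstruct the second.

One may therefore hope for a classification in the style of Levine for as long as the coefficients remain abelian. The purpose of this article is to show that no such classification exists for the second relation.

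\subsection{Undecidability}

Here is the main result.

\begin{theorem}\label{thm:main}
There exist an integer $\mu$, a $\mu$-component link $L'\subset S^3$, and an algorithm that assigns to each $n\geq 1$ a diagram of a $\mu$-component link $L_n\subset S^3$, with the following properties.
\begin{enumerate}
\item (Algebraic concordance) For every $n$, the links $L_n$ and $L'$ have isomorphic Alexander modules and are $0.5$-solvable cobordant. There is a meridional homomorphism $\varphi$ with $\lambda(L_n,L',\varphi)=0$ and $\Bl(L_n,L',\varphi)=0$.
\item (Undecidability) The set of $n$ for which $L_n$ and $L'$ are $1$-solvable cobordant is recursively enumerable and is not recursive.
\end{enumerate}
In particular, no algorithm decides whether a link is $1$-solvable cobordant to $L'$.
\end{theorem}

It follows that no effective list of computable invariants, even an infinite one, is complete.

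\begin{corollary}\label{cor:incomplete}
Consider an algorithm that takes a link $L$ as input and terminates only if $L$ is not $1$-solvable cobordant to $L'$. There are infinitely many $n$ such that $L_n$ is not $1$-solvable cobordant to $L'$, and hence not concordant to $L'$, but the algorithm does not terminate on $L_n$.
\end{corollary}

Both statements are deduced from a more precise one. Let $\Sigma\subset\Lambda$ be the set of polynomials with augmentation $1$. We call $W$ a \emph{$\Sigma$-cobordism} if the inclusions of both link exteriors induce isomorphisms on first homology and on Alexander modules localised at $\Sigma$. Concordance exteriors have this property. As a model of computation we use J.~H.~Conway's FRACTRAN programs~\cite{Con}, which are recalled in Section~\ref{sec:equation}.

\begin{theorem}\label{thm:program}
From any FRACTRAN program one can construct a link $L'$ and a computable sequence of links $L_n$ that satisfy the first item of Theorem~\ref{thm:main}, and for which the following assertions are equivalent.
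\begin{enumerate}
\item[(i)] The program halts on $n$.
\item[(ii)] There is a spin $1$-solvable cobordism between $X_{L_n}$ and $X_{L'}$.
\item[(iii)] There is a $1$-solvable cobordism between $X_{L_n}$ and $X_{L'}$.
\item[(iv)] There is a $\Sigma$-cobordism between $X_{L_n}$ and $X_{L'}$.
\end{enumerate}
\end{theorem}

Assertion (iv) places no condition on the intersection form. It should be compared with the theorem of Davis, Nagel, Orson and Powell~\cite{DNOP}, according to which linking numbers and the total Milnor invariant decide whether two link exteriors are cobordant over $\Z^\mu$. Once the cobordism must also preserve the localised Alexander module, its existence is undecidable.

\begin{remark}
Theorem~\ref{thm:main} does not settle the decidability of concordance itself: when the program halts, we do not claim that $L_n$ is concordant to $L'$. Nor does it settle the decidability of $0.5$-solvable cobordism. The integer $\mu$ is fixed, but it is very large.
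\end{remark}

\subsection{The triple form}

The links $L_n$ and $L'$ are obtained from a split link by Borromean surgeries along null-homologous Y-graphs. Write $B=H_1(X;\Lambda)$, where $X$ is the exterior of this split link. A family of such surgeries has a class in the coinvariants $(\ext B)_{\Z^\mu}$. We prove two facts about it.
\begin{itemize}
\item Twisted triple cup products define a trilinear form that is preserved by $\Sigma$-cobordisms (Proposition~\ref{prop:invariance}). The class records how the surgeries change this form (Lemma~\ref{lem:formula}).
\item Under a divisibility assumption that removes obstructions coming from spin bordism, the class determines the surgered manifold up to $1$-solvable cobordism (Theorem~\ref{thm:class}).
\end{itemize}
The question thus becomes whether two classes differ by an automorphism of the Alexander module. The group $\Z^\mu$ acts diagonally on $\ext B$, so a variable can be moved from one factor to another provided that it fixes the third. For this reason, the entries of the automorphism satisfy a linear equation in which some unknowns are functions of $x$ alone and others are functions of $y$ alone. Such equations can express the substitutions $h(x)\mapsto h(x^m)$, and these suffice to simulate a program.

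\subsection{History and further motivation}

Martin classified links with vanishing linking numbers up to $0$-solvability by Arf and Milnor invariants~\cite{Mar}. Otto used Milnor invariants to show that $0.5$-solvability and $1$-solvability differ for links with sufficiently many components~\cite{Ott}. The two notions agree for knots of genus one, by work of Davis, Martin, Otto and Park~\cite{DMOP}.

Several ingredients of our argument have earlier sources. Borromean surgery was introduced by Matveev~\cite{Mat} and developed in~\cite{Hab,GGP}. Its effect on triple cup products goes back to Sullivan and Turaev; see~\cite{Mas}. Null-homologous Borromean surgeries were studied by Garoufalidis and Rozansky~\cite{GR} and by Moussard~\cite{Mou}, who detects them for knots by equivariant triple intersections. Twisted triple cup products of link exteriors appear in work of Nosaka~\cite{Nos}. As four-dimensional obstructions, their closest relatives are the ribbon obstruction of Park and Powell~\cite{PP} and the triple linking form for rational homology cobordism studied by Stees~\cite{Ste}. Finally, the idea of recording a computation as a linear relation in a module is familiar from the theory of solvable groups; see Kharlampovich~\cite{Kha}.

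\subsection*{Organisation}
Section~\ref{sec:triple} defines the triple form and proves its invariance. Section~\ref{sec:surgery} constructs solvable cobordisms from null Borromean surgeries. Section~\ref{sec:equation} turns a program into a functional equation. Section~\ref{sec:links} builds the links and proves the results stated above.

\subsection*{Conventions}
Manifolds are topological, compact, connected and oriented. Links are ordered and oriented, and the boundary of a link exterior is marked by meridians and Seifert longitudes. We write $A_\Sigma$ for the localisation of a $\Lambda$-module $A$ at $\Sigma$. Exterior powers are taken over $\Z$, and $[g,h]=ghg^{-1}h^{-1}$. An element of a fundamental group and its image in $\Z^\mu\subset\Lambda$ are denoted by the same letter.

\section{The triple form of a $3$-manifold over $\Z^\mu$}\label{sec:triple}

This section introduces the obstruction. Section~\ref{sub:solvable} recalls solvable cobordisms and shows that $1$-solvable cobordisms preserve the localised Alexander module. Section~\ref{sub:form} defines the triple form.

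\medbreak

Throughout, $X$ and $X'$ are $3$-manifolds whose boundary consists of $\mu$ marked tori and whose first homology is freely generated by the $\mu$ meridians. The base point $*$ lies on the boundary.

\subsection{Solvable cobordisms and Alexander modules}\label{sub:solvable}

A $4$-manifold $W$ with $\partial W=X\cup_\partial -X'$ is an \emph{$H_1$-cobordism} if the inclusions induce isomorphisms $H_1(X)\cong H_1(W)\cong H_1(X')$. By duality, $H_i(W,X)$ and $H_i(W,X')$ then vanish for $i\neq 2$, and for $i=2$ they are free abelian of the same rank.

\begin{definition}[{\cite[Definition 2.8]{Cha}}]\label{def:solvable}
Let $W$ be an $H_1$-cobordism such that $H_2(W,X)$ has rank $2r$. Suppose that $\ell_1,\dots,\ell_r\in H_2(W;\Lambda)$ satisfy $\lambda^\Lambda_W(\ell_i,\ell_j)=0$ for all $i,j$.
\begin{itemize}
\item If there are $d_1,\dots,d_r\in H_2(W)$ with $\lambda^\Z_W(\ell_i,d_j)=\delta_{ij}$, then $W$ is \emph{$0.5$-solvable}.
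\item If there are $d_1,\dots,d_r\in H_2(W;\Lambda)$ with $\lambda^\Lambda_W(\ell_i,d_j)=\delta_{ij}$, then $W$ is \emph{$1$-solvable}.
\end{itemize}
\end{definition}

In both cases the $2r$ classes have a unimodular integral intersection matrix, so their images form a basis of $H_2(W,X)$, and also of $H_2(W,X')$. Stacking two $1$-solvable cobordisms produces another one.

\begin{remark}
Some authors also require that $W$ be spin, or that the self-intersection form vanish on the $\ell_i$. Since $\Z^\mu$ has no $2$-torsion, the first requirement implies the second. By Theorem~\ref{thm:program}, our results hold for each of these variants.
\end{remark}

For $Y=X$ or $Y=W$, the \emph{Alexander module} is $A(Y):=H_1(Y,*;\Lambda)$. It is generated by symbols $\cl g$, for $g\in\pi_1(Y)$, subject to the relations $\cl{gh}=\cl g+g\cl h$. In particular,
\begin{equation}\label{eq:commutator}
\cl{[g,h]}=(1-h)\cl g-(1-g)\cl h .
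\end{equation}
The kernel of the map $A(Y)\to\Lambda$, $\cl g\mapsto g-1$, is $B(Y):=H_1(Y;\Lambda)$. It consists of the classes $\cl g$ with $g$ in the commutator subgroup. An $H_1$-cobordism $W$ is a \emph{$\Sigma$-cobordism} if the inclusions induce isomorphisms $A(X)_\Sigma\cong A(W)_\Sigma\cong A(X')_\Sigma$.

The next proposition uses the usual chain homotopy lifting argument; compare~\cite[Proposition 2.10]{COT}.

\begin{proposition}\label{prop:sigma}
Every $1$-solvable cobordism is a $\Sigma$-cobordism.
\end{proposition}

\begin{proof}
The complex $C_*(W,X;\Lambda)$ is chain equivalent to a finite complex of finitely generated free modules. The classes $\ell_i,d_i$ define a chain map to it from $\Lambda^{2r}$, placed in degree $2$. Let $C$ be the mapping cone. Since these classes form a basis of $H_2(W,X)$, the complex $C\otimes_\Lambda\Z$ is contractible. Lift a contraction to $\Lambda$-linear maps $s\colon C_k\to C_{k+1}$. The chain map $\partial s+s\partial$ is null-homotopic, and its determinant in each degree lies in $\Sigma$. Thus $C_\Sigma$ is acyclic.

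It follows that $H_1(W,X;\Lambda_\Sigma)=0$ and that $H_2(W,X;\Lambda_\Sigma)$ is generated by classes coming from $H_2(W;\Lambda)$. By the exact sequence of the triple $(W,X,*)$, the map $A(X)_\Sigma\to A(W)_\Sigma$ is an isomorphism. The same argument applies to $X'$.
\end{proof}

\subsection{The definition of the triple form}\label{sub:form}

\begin{construction}\label{cons:form}
Let $\K$ be a field. Ring homomorphisms $\chi_1,\chi_2,\chi_3\colon\Lambda_\Sigma\to\K$ form an \emph{admissible triple} for $X$ if $\chi_1(g)\chi_2(g)\chi_3(g)=1$ for all $g\in\Z^\mu$, and if $\chi_1$ is nontrivial on the fundamental group of each boundary torus. Write $\K_i$ for $\K$ with the module structure given by $\chi_i$.

A $\Lambda$-linear map $v_i\colon A(X)_\Sigma\to\K_i$ is the same as a crossed homomorphism $\pi_1(X)\to\K_i$, so it defines a class $[v_i]\in H^1(X;\K_i)$. Since $H^*(\partial X;\K_1)=0$, the class $[v_1]$ lifts uniquely to $H^1(X,\partial X;\K_1)$. The coefficient system $\K_1\otimes_\K\K_2\otimes_\K\K_3$ is trivial, and the \emph{triple form} of $X$ is
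\[
\cT_X(v_1,v_2,v_3):=\big\langle [v_1]\smile[v_2]\smile[v_3],[X,\partial X]\big\rangle\in\K .
\]
\end{construction}

\begin{proposition}\label{prop:invariance}
Let $W$ be a $\Sigma$-cobordism, and let $\alpha\colon A(X)_\Sigma\to A(X')_\Sigma$ be the isomorphism it induces. For every admissible triple and all $v_i\colon A(X')_\Sigma\to\K_i$, we have
\[
\cT_X(v_1\alpha,v_2\alpha,v_3\alpha)=\cT_{X'}(v_1,v_2,v_3).
\]
\end{proposition}

\begin{proof}
The maps $v_i$ and $v_i\alpha$ are restrictions of a single map $A(W)_\Sigma\to\K_i$. We obtain three classes on $W$, the first of which lifts uniquely to $H^1(W,\partial X;\K_1)$. Their product lies in $H^3(W,\partial X;\K)$, and the two fundamental classes have the same image in $H_3(W,\partial X)$.
\end{proof}

It will be essential that $\alpha$ does not depend on the admissible triple.

\section{Null Borromean surgeries}\label{sec:surgery}

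The aim of this section is to produce solvable cobordisms. Section~\ref{sub:replacement} describes the surgeries and their effect on the triple form. Section~\ref{sub:cobordisms} shows that surgeries with the same class lead to $1$-solvable cobordant manifolds.

\subsection{Replacements and Y-links}\label{sub:replacement}

\begin{construction}\label{cons:replacement}
A handlebody $H$ in the interior of $X$ is \emph{null} if $H_1(H)\to H_1(X)$ is zero. An arc from $*$ to $H$ then determines a homomorphism $\rho\colon H_1(H)\to B(X)$. Set $\cL:=\ker(H_1(\partial H)\to H_1(H))$. A \emph{replacement} of $H$ is a $3$-manifold $H'$ with $\partial H'=\partial H$ such that $H_1(\partial H)\to H_1(H')$ is onto and has kernel $\cL$. Thus $H_1(H')=H_1(H)$, and $H_2(H')=0$ by duality. Set
\[
X(H'):=\overline{X\setminus H}\cup H'.
\]
By Mayer--Vietoris, $A(X)$ and $A(X(H'))$ are both the quotient of $H_1(\overline{X\setminus H},*;\Lambda)$ by the submodule generated by a lift of $\cL$. We identify them, and likewise for the first homology groups.

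Given replacements $H'$ and $H''$, the closed manifold $M=H'\cup -H''$ satisfies $H_1(M)=H_1(H)$. Its fundamental class maps to an element of the group homology $H_3(H_1(H))=\ext H_1(H)$. We write
\[
\theta(H',H'')\in\ext B(X)
\]
for the image of this element under $\ext\rho$.
\end{construction}

For $\theta\in\ext B(X)$ and $v_1,v_2,v_3$ as in Construction~\ref{cons:form}, define $\theta(v_1,v_2,v_3)\in\K$ by extending $\eta_1\wedge\eta_2\wedge\eta_3\mapsto\det(v_i(\eta_j))$ additively. We fix the sign in the identification $H_3(H_1(H))=\ext H_1(H)$ so that this determinant computes the cup product of three classes of degree one.

\begin{lemma}\label{lem:formula}
For every replacement $H'$ of a null handlebody $H\subset X$, we have
\[
\cT_{X(H')}(v_1,v_2,v_3)=\cT_X(v_1,v_2,v_3)+\theta(H',H)(v_1,v_2,v_3).
\]
\end{lemma}

\begin{proof}
The space $Y=X\cup_{\partial H}H'$ contains $X$, $X(H')$ and $M=H'\cup-H$. By Mayer--Vietoris it has the same Alexander module as $X$, so the $v_i$ define classes on $Y$. Evaluate their product on the relation $[X(H')]=[X]+[M]$ in $H_3(Y,\partial X)$. The coefficient systems are trivial on $M$, and $[v_i]$ restricts to $v_i\rho\in\Hom(H_1(M),\K)$. The contribution of $[M]$ is therefore $\theta(H',H)(v_1,v_2,v_3)$.
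\end{proof}

We use two standard facts about Borromean surgery~\cite{Mat,Hab,GGP,Mas}. Recall that a \emph{Y-graph} is a framed tripod with a loop, called a \emph{leaf}, at each of its three ends.
\begin{itemize}
\item Surgery on a Y-graph exchanges its regular neighbourhood $H$ for a replacement $H'$ such that $H'\cup-H$ is a $3$-torus.
\item Consider disjoint Y-graphs in $S^3$ whose leaves are $0$-framed and bound disjoint discs with interiors missing the graphs. Surgery on them returns $S^3$, by an explicit sequence of Kirby moves.
\end{itemize}
We order and orient the leaves so that their exterior product is the fundamental class of the $3$-torus.

\begin{construction}\label{cons:Ylink}
A \emph{null Y-link} $\cC\subset X$ is a finite family of disjoint Y-graphs with null-homologous leaves. We write $X(\cC)$ for the result of surgery on $\cC$. Once each graph is joined to $*$ by a \emph{basing arc}, its leaves represent elements $\eta_1,\eta_2,\eta_3\in B(X)$. Summing over the graphs, set
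\[
\theta(\cC):=\sum\eta_1\wedge\eta_2\wedge\eta_3\in\ext B(X).
\]
Changing one basing arc translates the corresponding summand by the diagonal action of an element of $\Z^\mu$, and every element of $\Z^\mu$ occurs in this way.

Suppose that a null handlebody $H$ contains $\cC$, and that the basing arcs follow the arc from $*$ to $H$ and then remain in $H$. Then $H(\cC)$ is a replacement of $H$. Since fundamental classes add as in the proof of Lemma~\ref{lem:formula}, we have $\theta(H(\cC),H(\cC'))=\theta(\cC)-\theta(\cC')$ for any two such Y-links. In particular,
\begin{equation}\label{eq:formula}
\cT_{X(\cC)}(v_1,v_2,v_3)=\cT_X(v_1,v_2,v_3)+\theta(\cC)(v_1,v_2,v_3).
\end{equation}
\end{construction}

\begin{lemma}\label{lem:realisation}
Let $X$ be the exterior of a link $L\subset S^3$. Any finite list of triples of elements of $B(X)$ is represented by the leaves of a based null Y-link $\cC$ such that $X(\cC)$ is the exterior of a link in $S^3$. A diagram of this link can be computed. If the list is extended, then $\cC$ can be extended accordingly.
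\end{lemma}

\begin{proof}
Start with small standard Y-graphs in $X$, whose leaves bound disjoint discs. Write each prescribed element as $\cl g$, where $g$ is a product of conjugates of meridians and their inverses. For each factor, band sum the leaf with a small meridian, along an arc representing the conjugating element. This arc can be made disjoint from the graphs and the discs, since an intersection with a disc can be pushed off its boundary by a homotopy in $X$. Enlarge the disc by the band and the meridional disc, and give the leaf the $0$-framing.

At the end, the discs meet $L$ but their interiors miss the graphs. Surgery therefore returns $S^3$, and following $L$ through the Kirby moves gives a diagram. The identification $H_1(X(\cC))=H_1(X)$ respects the boundary, so Seifert longitudes are preserved. Further graphs can be added by the same procedure.
\end{proof}

\subsection{Constructing solvable cobordisms}\label{sub:cobordisms}

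\begin{proposition}\label{prop:cobordism}
Let $H'$ and $H''$ be replacements of a null handlebody $H\subset X$, and set $B:=B(X)$.
\begin{enumerate}
\item There is a spin $0.5$-solvable cobordism between $X(H')$ and $X(H'')$.
\item If $B$ has no $\Z$-torsion, $\im(\rho)\subset 4B$ and $\theta(H',H'')=0$, then there is a spin $1$-solvable cobordism between $X(H')$ and $X(H'')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a spin structure on $X$. A spin structure on $\partial H$ extends over a replacement exactly when its quadratic form vanishes on $\cL$, and the extension is unique. The one induced from $X$ extends over $H$, and hence over $H'$ and $H''$. We obtain a spin structure on
\[
M:=H'\cup(\partial H\times I)\cup -H''.
\]
The cobordism will have the form $W=(\overline{X\setminus H}\times I)\cup_{\partial H\times I}Z$, where $Z$ is a spin $4$-manifold with boundary $M$. We prove the second item, and indicate at the end how to obtain the first.

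\emph{Step 1: the manifold $Z$.}
The group $B_1:=\{b\in B\mid 4b\in\im(\rho)\}$ is free abelian of finite rank, and $\rho=4\rho_1$ for a homomorphism $\rho_1\colon H_1(M)\to B_1$. Let $\bbT$ be the torus $K(B_1,1)$. The Atiyah--Hirzebruch spectral sequence gives a natural filtration $F_1\subset F_2\subset\Omega_3^{\mathrm{spin}}(\bbT)$. Here $F_2$ is the kernel of the map to $H_3(\bbT)=\ext B_1$, while $F_2/F_1$ and $F_1$ are subquotients of $H_2(\bbT;\Z/2)$ and $H_1(\bbT;\Z/2)$ respectively.

As $B$ is torsion free, $\ext B_1\to\ext B$ is injective. The assumption on $\theta(H',H'')$ thus gives $[M,\rho_1]\in F_2$. The doubling map of $\bbT$ is zero on $H_1(\bbT;\Z/2)$ and $H_2(\bbT;\Z/2)$, so it sends $F_2$ into $F_1$ and $F_1$ to zero. Consequently $[M,\rho]=0$ in $\Omega_3^{\mathrm{spin}}(\bbT)$.

Enlarge $H$ by $1$-handles in $X$ whose cores represent generators of $B_1$, and attach the same handles to $H'$ and $H''$. The manifolds $X(H')$ and $X(H'')$ are unchanged. The manifold $M$ acquires summands $S^1\times S^2$, each of which bounds $S^1\times D^3$ as a spin manifold over $\bbT$. We may therefore assume that $\rho\colon H_1(M)\to B_1$ is onto and that $M$ bounds a spin $4$-manifold $Z$ over $\bbT$. After spin surgeries on circles, $H_1(Z)\to B_1$ is an isomorphism. Set
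\[
K:=\ker(H_1(M)\to H_1(Z))=\ker(\rho).
\]
This is a direct summand of $H_1(M)$, with basis $k_1,\dots,k_\kappa$ say.

\emph{Step 2: the intersection form of $Z$.}
Since $H_1(Z)$ is free, duality turns the exact sequence of $(Z,M)$ into
\[
H_2(M)\to H_2(Z)\to\Hom(H_2(Z),\Z)\to K\to 0 .
\]
The cokernel $K$ is torsion free, so the intersection form on $H_2(Z)/\im H_2(M)$ is unimodular. It is even because $Z$ is spin. After connected sums with copies of Freedman's $\pm E_8$ manifold~\cite{Fre}, it has signature zero and is thus hyperbolic. Let $x_1,y_1,\dots,x_s,y_s\in H_2(Z)$ represent a hyperbolic basis. The same sequence shows that $H_2(Z)$ has rank $2s+\kappa$. From the exact sequence
\[
0\to H_2(Z)\to H_2(Z,H')\xrightarrow{\ \partial\ }K\to 0,
\]
we see that $H_2(Z,H')$ has rank $2s+2\kappa$. Choose $c_j\in H_2(Z,H')$ with $\partial c_j=k_j$. After subtracting multiples of the $y_i$, we have $x_i\cdot c_j=0$. Poincar\'e duality in $M$ provides $z_1,\dots,z_\kappa\in H_2(M)$ dual to the $k_j$. Pushing them into $Z$ and adjusting signs, we have $z_i\cdot c_j=\delta_{ij}$. The $z_i$ pair trivially with all of $H_2(Z)$.

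\emph{Step 3: the cobordism $W$.}
Write $X'=X(H')$. The manifold $W$ is spin, and $Z$ carries the trivial coefficient system. By excision,
\[
H_*(W,X')=H_*(Z,H')\quad\text{and}\quad H_*(W,X';\Lambda)=\Lambda\otimes H_*(Z,H').
\]
We have $H_1(Z,H')=0$, and the boundary map $H_2(W,X')\to H_1(X')$ vanishes because $H$ is null. The same holds for $H''$, so $W$ is an $H_1$-cobordism, with $r=s+\kappa$.

Over $\Lambda$, the boundary map sends $1\otimes c_j$ to $\rho(k_j)=0$. Hence $1\otimes c_j$ is the image of a class $w_j\in H_2(W;\Lambda)$. The intersection of a cycle in $Z$ with a class of $H_2(W;\Lambda)$ depends only on the image of the latter in $\Lambda\otimes H_2(Z,H')$, and it is computed by the integral pairing in $Z$. It follows that $\lambda_W^\Lambda$ vanishes on the span of $x_1,\dots,x_s,z_1,\dots,z_\kappa$, and that $y_1,\dots,y_s,w_1,\dots,w_\kappa$ are duals for these classes. This proves the second item.

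For the first item, use $\Omega_3^{\mathrm{spin}}=0$ to choose a spin $Z$ with $H_1(Z)=0$, so that $K=H_1(M)$. Steps 2 and 3 apply as before, except that the $w_j$ exist only in $H_2(W;\Z)$.
\end{proof}

\begin{theorem}\label{thm:class}
Assume that $B=B(X)$ has no $\Z$-torsion. Let $\cC$ and $\cC'$ be null Y-links whose leaves represent elements of $4B$. If $\theta(\cC)$ and $\theta(\cC')$ agree in the coinvariants $(\ext(4B))_{\Z^\mu}$, then there is a spin $1$-solvable cobordism between $X(\cC)$ and $X(\cC')$.
\end{theorem}

\begin{proof}
Suppose first that $\theta(\cC)=\theta(\cC')$ for some choice of basing arcs. After an isotopy of $\cC'$, we may assume that the graphs and arcs are disjoint, apart from a common initial segment of the arcs. Omit this segment, and let $H$ be a regular neighbourhood of what remains. It is a null handlebody whose first homology has the leaves as a basis. Now apply Proposition~\ref{prop:cobordism}~(2) to $H(\cC)$ and $H(\cC')$.

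In general, $\theta(\cC)-\theta(\cC')=\sum_j(g_j\beta_j-\beta_j)$, with $g_j\in\Z^\mu$ and with each $\beta_j\in\ext(4B)$ decomposable. Form $\cC''$ by adding to $\cC'$, for each $j$, two based Y-graphs with leaves in $4B$ and classes $\beta_j$ and $-\beta_j$. Then $\theta(\cC'')=\theta(\cC')$. If we change the basing arc of the first graph in the $j$-th pair by $g_j$, we obtain $\theta(\cC'')=\theta(\cC)$ instead. The first paragraph gives cobordisms from $X(\cC)$ to $X(\cC'')$ and from $X(\cC'')$ to $X(\cC')$. Their spin structures come from the same spin structure on $X$, so they agree on $X(\cC'')$, and we stack the two cobordisms.
\end{proof}

We conclude by checking that the invariants of~\cite{CCS} do not detect these surgeries.

\begin{proposition}\label{prop:abelian}
Let $L$ and $L'$ be links such that $X_L$ is obtained from $X_{L'}$ by replacing a null handlebody $H$. There is a meridional homomorphism $\varphi$ with $\lambda(L,L',\varphi)=0$ and $\Bl(L,L',\varphi)=0$.
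\end{proposition}

\begin{proof}
Let $W$ be the $0.5$-solvable cobordism of Proposition~\ref{prop:cobordism}~(1), and let $\varphi$ be the restriction of $H_1(W)=\Z^\mu$ to $\partial W=M_{L,L'}$. The existence of $W$ implies that $\lambda(L,L',\varphi)=0$; see~\cite[Section 1.6]{CCS}, which adapts~\cite[Proposition 5.10]{CNT}.

The manifold $(M_{L,L'},\varphi)$ is obtained from $\partial(X_{L'}\times I)$ by replacing $H$. This preserves the Blanchfield form. Indeed, torsion classes are represented by cycles disjoint from $H$. A $2$-chain bounded by a multiple of such a cycle meets each lift of $\partial H$ in a class of $\cL$, so it can be refilled inside the replacement without changing its intersections with the other cycle. Finally, $X_{L'}\times I$ is a concordance exterior, so the Blanchfield class of its boundary vanishes by the proof of~\cite[Theorem 4.4]{CCS}.
\end{proof}

\section{Programs and functional equations}\label{sec:equation}

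This section is purely algebraic. We first express halting as the solvability of a linear equation involving the substitutions $x\mapsto x^m$. We then remove the substitutions at the cost of a second variable.

\medbreak

A \emph{FRACTRAN program} is a finite list of positive rational numbers. It defines a partial map $\psi$ on $\Z$ by $\psi(n)=\nu n$, where $\nu$ is the first entry of the list such that $\nu n\in\Z$. The program \emph{halts on $n$} if the sequence $n,\psi(n),\psi^2(n),\dots$ reaches an integer at which $\psi$ is undefined. These programs simulate register machines, so there is one that halts on a nonrecursive set of integers $n\geq1$~\cite{Con}. A list containing $1$ never halts and may be replaced by the list $(2)$. We therefore assume that no entry equals $1$.

\begin{notation}
Fix a program and a common denominator $N$ of its entries. Whether $\nu n$ is an integer depends only on $n$ modulo $N$. Let $D\subset\{0,\dots,N-1\}$ be the set of residues at which $\psi$ is defined. For $i\in D$, let $\nu_i$ be the entry that is used, and set $m_i:=N\nu_i$ and $b_i:=i\nu_i$. These are integers with $0\leq b_i<m_i$ and $m_i\neq N$, and
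\[
\psi(Nk+i)=m_ik+b_i\qquad\text{for all }k\in\Z .
\]
\end{notation}

\begin{lemma}\label{lem:mahler}
For $n\geq1$, consider the equation
\begin{equation}\label{eq:mahler}
\sum_{i=0}^{N-1}x^ih_i(x^N)-\sum_{i\in D}x^{b_i}h_i(x^{m_i})=x^n .
\end{equation}
If the program halts on $n$, then~\eqref{eq:mahler} has a solution with $h_i\in\Z[x]$. Conversely, if it has a solution with $h_i\in\Bbbk(x)$ for some field $\Bbbk$, then the program halts on $n$.
\end{lemma}

\begin{proof}
Set $j=Nk+i$. A term $x^k$ of $h_i$ contributes $x^j-x^{\psi(j)}$ to the left hand side if $\psi(j)$ is defined, and it contributes $x^j$ otherwise. Suppose that the program halts, with orbit $n=n_0,\dots,n_t$. Define the $h_i$ by $\sum_ix^ih_i(x^N)=x^{n_0}+\dots+x^{n_t}$. The left hand side then telescopes to $x^n$.

For the converse, let $V\subset\Bbbk(x)$ be the space of functions that are regular at $0$ and vanish at $\infty$. Then $\Bbbk(x)=\Bbbk[x^{\pm1}]\oplus V$. For $0\leq b<m$, the operator $h\mapsto x^bh(x^m)$ preserves both summands. Projecting to the first one, we may assume that the $h_i$ are Laurent polynomials.

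Suppose that the program does not halt on $n$. Let $O\subset\Z$ be the set of integers whose forward orbit meets that of $n$. An integer $j$ lies in $O$ if and only if $\psi(j)$ is defined and lies in $O$. Let $\varepsilon\colon\Bbbk[x^{\pm1}]\to\Bbbk$ be the sum of the coefficients of the $x^j$ with $j\in O$. It vanishes on each contribution described above, whereas $\varepsilon(x^n)=1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:equation}
From the program one can compute a finite set $\cU=\cU_1\sqcup\cU_2\sqcup\cU_3$, polynomials $P,P_u\in\Z[x,y]$ for $u\in\cU$, and a finite set $\cP$ of pairs of positive integers, such that the equation
\begin{equation}\label{eq:master}
x^nP+\sum_{u\in\cU}P_uf_u=0
\end{equation}
has the following properties for every $n\geq1$.
\begin{enumerate}
\item If the program halts on $n$, then~\eqref{eq:master} has a solution with $f_u\in\Z[x]$ for $u\in\cU_1$, with $f_u\in\Z[x,y]$ for $u\in\cU_2$, and with $f_u\in\Z[y]$ for $u\in\cU_3$.
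\item Let $\Bbbk$ be a field, let $f_u\in\Bbbk(x)$ for $u\in\cU_1$, and let $f_u\in\Bbbk(y)$ for $u\in\cU_3$. Suppose that for each $(c,m)\in\cP$, equation~\eqref{eq:master} holds in $\Bbbk(s)$ after substituting $x=s^c$ and $y=s^m$, for some values $f_u\in\Bbbk(s)$, $u\in\cU_2$, which may depend on $(c,m)$. Then the program halts on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose distinct primes $c_0,\dots,c_{N-1}$ that divide neither $N$ nor any $m_i$. The set $\cU_1$ indexes unknowns $g_i(x)$ for $0\le i<N$ and $g_i'(x)$ for $i\in D$. The set $\cU_3$ indexes unknowns $k_i(y)$ for $0\leq i<N$, and $\cU_2$ indexes a single unknown $F$. The set $\cP$ consists of the pairs below, and we attach an expression $S_{c,m}$ to each of them:
\begin{align*}
S_{1,1}&:=x^n-\sum_{i=0}^{N-1}x^ig_i(x)+\sum_{i\in D}x^{b_i}g_i'(x),\\
S_{c_i,N}&:=g_i(x)-k_i(y)\qquad(0\leq i<N),\\
S_{c_i,m_i}&:=g'_i(x)-k_i(y)\qquad(i\in D).
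\end{align*}
These pairs are distinct and each consists of coprime integers. Hence for $(c,m),(c',m')\in\cP$, the polynomial $x^{m'}-y^{c'}$ vanishes at $(s^c,s^m)$ if and only if $(c,m)=(c',m')$. Set $\Phi:=\prod_{(c,m)\in\cP}(x^m-y^c)$. We take~\eqref{eq:master} to be the equation
\[
\sum_{(c,m)\in\cP}\frac{\Phi}{x^m-y^c}\,S_{c,m}-\Phi F=0,
\]
which has the required form.

Suppose that the program halts, and let the $h_i\in\Z[x]$ solve~\eqref{eq:mahler}. Set $g_i=h_i(x^N)$, $g_i'=h_i(x^{m_i})$ and $k_i=h_i(y^{c_i})$. Then $S_{1,1}=0$, and every other $S_{c,m}$ has the form $h_i(x^m)-h_i(y^c)$. So each $S_{c,m}$ is divisible by $x^m-y^c$ in $\Z[x,y]$, and we let $F$ be the sum of the quotients.

For the second item, the substitution associated with $(c,m)$ kills every term but one, and gives $S_{c,m}(s^c,s^m)=0$. In particular, $g_i(s^{c_i})=k_i(s^N)$. The Laurent expansion of this function involves only exponents divisible by $c_iN$. It therefore equals $h_i(s^{c_iN})$ for some $h_i\in\Bbbk(x)$, which means that $g_i(x)=h_i(x^N)$ and $k_i(y)=h_i(y^{c_i})$. Next, $g_i'(s^{c_i})=k_i(s^{m_i})$ gives $g_i'(x)=h_i(x^{m_i})$. The equality $S_{1,1}(s,s)=0$ is now~\eqref{eq:mahler}, and Lemma~\ref{lem:mahler} applies.
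\end{proof}

\section{Links associated with a program}\label{sec:links}

In this section we prove the results of the introduction. Section~\ref{sub:links} constructs the links. Section~\ref{sub:yes} turns a solution of~\eqref{eq:master} into a cobordism, and Section~\ref{sub:no} does the reverse. We fix a program, together with the data of Proposition~\ref{prop:equation}.

\subsection{The links $L'$ and $L_n$}\label{sub:links}

\begin{construction}\label{cons:base}
For $i=1,2,3$, let $C_i$ be the connected sum of two positive Hopf links, that is, a chain of three circles. Write $a_i$ for the meridian of the middle circle and $p_i,q_i$ for the other two meridians. The exterior of $C_i$ is the product of a circle and a pair of pants, with fundamental group $\langle a_i\rangle\times F(p_i,q_i)$.

Let $L_0$ be the split union of $C_1$, $C_2$, $C_3$ and one unknot for each $u\in\cU$, whose meridian we also call $u$. Thus $\mu=9+|\cU|$. Set $X:=X_{L_0}$, $A:=A(X)$ and $B:=B(X)$, as well as
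\[
e_i:=\cl{[p_i,q_i]}\in B\quad\text{and}\quad R_i:=\Lambda_\Sigma/(a_i-1).
\]
Each $R_i$ is an integral domain, in which $a_j-1$ is nonzero for $j\neq i$.
\end{construction}

\begin{lemma}\label{lem:module}
The following assertions hold.
\begin{enumerate}
\item The torsion submodule of $A$ is $\bigoplus_i\Lambda e_i$, and $\Lambda e_i\cong\Lambda/(a_i-1)$. In particular, $B$ has no $\Z$-torsion.
\item Every automorphism of $A_\Sigma$ multiplies $e_i$ by a unit of $R_i$.
\item There is a homomorphism $v_i^0\colon A_\Sigma\to R_i$ that sends $\cl{p_i}$ to $1$ and the classes of all other meridians to $0$. It satisfies $v_i^0(e_i)=1-q_i$.
\item Every homomorphism $A_\Sigma\to R_i$ vanishes on $e_j$ for $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\pi_1(X)$ is a free product, so $A$ is the direct sum of the Alexander modules of the factors, with scalars extended to $\Lambda$. Each unknot contributes a free summand. The module $B(X_{C_i})$ is the abelianised commutator subgroup of $F(p_i,q_i)$. It is free of rank one over $\Z[p_i^{\pm1},q_i^{\pm1}]$, with generator $e_i$, and $a_i$ acts trivially on it. The summand of $A$ coming from $C_i$ is therefore an extension of an ideal of $\Lambda$ by $\Lambda/(a_i-1)$. This proves (1).

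It follows that the submodule of $A_\Sigma$ annihilated by $a_i-1$ is $R_ie_i\cong R_i$, which gives (2). By~\eqref{eq:commutator}, the relations between the classes of the meridians are $(1-t)\cl{a_j}=(1-a_j)\cl t$ for $t\in\{p_j,q_j\}$. They are respected by $v_i^0$, and (3) follows. Finally, (4) holds because $a_j-1$ annihilates $e_j$ and is nonzero in $R_i$.
\end{proof}

\begin{construction}\label{cons:links}
Set $\Pi:=\prod_{u\in\cU}(1-u)$, and consider the following elements of $4B$:
\[
E_i:=4(1-q_1)\Pi\,e_i\quad(i=1,2,3),\qquad \eta_u:=\frac{4\,\Pi}{1-u}\,\cl{[u,q_1]}\quad(u\in\cU).
\]
Regard $\Z[x,y]$ as a subring of $\Lambda$ through $x=a_3$ and $y=a_1$. Using Lemma~\ref{lem:realisation}, choose a null Y-link $\cC\subset X$ with one graph for each $u\in\cU$, whose leaves represent
\[
(\eta_u,\,P_uE_2,\,E_3)\ \text{ if }u\in\cU_1,\qquad
(E_1,\,P_u\eta_u,\,E_3)\ \text{ if }u\in\cU_2,\qquad
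(E_1,\,P_uE_2,\,\eta_u)\ \text{ if }u\in\cU_3 .
\]
Extend it to $\cC_n$ by one more graph, whose leaves represent $(E_1,\,x^nPE_2,\,E_3)$. Let $L'$ and $L_n$ be the resulting links in $S^3$, so that
\[
X_{L'}=X(\cC)\quad\text{and}\quad X_{L_n}=X(\cC_n).
\]
The Alexander modules of both exteriors are identified with $A$.
\end{construction}

\subsection{From a computation to a cobordism}\label{sub:yes}

\begin{proposition}\label{prop:yes}
If the program halts on $n$, then there is a spin $1$-solvable cobordism between $X_{L_n}$ and $X_{L'}$.
\end{proposition}

\begin{proof}
Let the $f_u$ be as in Proposition~\ref{prop:equation}~(1), and set
\[
\xi_u:=f_u(a_3^{-1})\,e_1\ \ (u\in\cU_1),\qquad \xi_u:=f_u(a_3,a_1)\,e_2\ \ (u\in\cU_2),\qquad \xi_u:=f_u(a_1^{-1})\,e_3\ \ (u\in\cU_3).
\]
We have $\xi_u=\cl{\gamma_u}$, where $\gamma_u$ is a product of conjugates of the elements $[p_i,q_i]^{\pm1}$ by words in $a_1$ and $a_3$. The unknot with meridian $u$ lies in a ball that misses the other components. Slide each of these balls around the loop $\gamma_u$, in the appropriate direction. We obtain an orientation-preserving homeomorphism $\sigma$ of $X$ that is the identity on $\partial X$. On $\pi_1(X)$, it sends $u$ to $\gamma_uu\gamma_u^{-1}$ and fixes the $a_i$, $p_i$ and $q_i$.

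Thus $\sigma_*\cl u=\cl u+(1-u)\xi_u$. Using~\eqref{eq:commutator}, we find
\[
\sigma_*E_i=E_i\quad\text{and}\quad\sigma_*\eta_u=\eta_u+4(1-q_1)\Pi\,\xi_u .
\]
Consequently,
\begin{align*}
\theta(\sigma\cC_n)-\theta(\cC)={}&E_1\wedge x^nPE_2\wedge E_3+\sum_{u\in\cU_1}f_u(a_3^{-1})E_1\wedge P_uE_2\wedge E_3\\
&+\sum_{u\in\cU_2}E_1\wedge P_uf_uE_2\wedge E_3+\sum_{u\in\cU_3}E_1\wedge P_uE_2\wedge f_u(a_1^{-1})E_3 .
\end{align*}
Now $a_3$ fixes $E_3$ and $a_1$ fixes $E_1$. For every $\beta\in4B$ and every $k$, we therefore have
\[
a_3^{-k}E_1\wedge\beta\wedge E_3=E_1\wedge x^k\beta\wedge E_3\quad\text{and}\quad E_1\wedge\beta\wedge a_1^{-k}E_3=E_1\wedge y^k\beta\wedge E_3
\]
in $(\ext(4B))_{\Z^\mu}$. In this group, it follows that
\[
\theta(\sigma\cC_n)-\theta(\cC)=E_1\wedge\Big(x^nP+\sum_{u\in\cU}P_uf_u\Big)E_2\wedge E_3=0 .
\]
Since $\sigma$ induces a homeomorphism $X(\cC_n)\cong X(\sigma\cC_n)$ that respects the boundary markings, Theorem~\ref{thm:class} completes the proof.
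\end{proof}

\subsection{From a cobordism to a computation}\label{sub:no}

We now choose one admissible triple for each element of $\cP$.

\begin{construction}\label{cons:characters}
Let $\Bbbk$ be the field of rational functions over $\Q$ in a variable $z$ and in two variables $t',t''$ for each meridian $t\notin\{a_1,a_2,a_3\}$. Given $(c,m)\in\cP$, set $\K:=\Bbbk(s)$, $x:=s^c$ and $y:=s^m$, and define characters by
\[
\begin{array}{c|cccc}
 & a_1 & a_2 & a_3 & t\\ \hline
\chi_1 & 1 & z & x^{-1} & t'\\
\chi_2 & y & 1 & x & (t't'')^{-1}\\
\chi_3 & y^{-1} & z^{-1} & 1 & t''
\end{array}
\]
The image of an element of $\Sigma$ under $\chi_i$ is a Laurent polynomial that takes the value $1$ when all variables are set to $1$. It is thus nonzero, and $\chi_i$ induces a ring homomorphism $R_i\to\K$.

The product of the three characters is trivial. The character $\chi_1$ is nontrivial on every meridian except $a_1$, and it is nontrivial on the corresponding longitude $p_1q_1$. The triple is therefore admissible. Note that $\chi_1$ factors as $R_1\to\Bbbk(x)\to\K$ and $\chi_3$ factors as $R_3\to\Bbbk(y)\to\K$, where in both cases the first map does not depend on $(c,m)$.
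\end{construction}

\begin{lemma}\label{lem:base}
For each of these triples, the form $\cT_X$ vanishes.
\end{lemma}

\begin{proof}
The manifold $X$ is the connected sum of the exteriors of the split summands of $L_0$. The pinch map to their wedge is an isomorphism on fundamental groups, and it sends $[X,\partial X]$ to the sum of their fundamental classes. Hence $\cT_X$ is the sum of the triple cup products on these exteriors. Each of them is a product with a circle on which some $\chi_j$ is nontrivial: this circle is $u$ for an unknot, and $a_i$ for $C_i$. Its cohomology with coefficients in $\K_j$ vanishes, and so does its triple product.
\end{proof}

\begin{proposition}\label{prop:no}
If there is a $\Sigma$-cobordism between $X_{L_n}$ and $X_{L'}$, then the program halts on $n$.
\end{proposition}

\begin{proof}
The cobordism induces an isomorphism $A(X_{L_n})_\Sigma\to A(X_{L'})_\Sigma$, that is, an automorphism $\alpha$ of $A_\Sigma$. Set $v_i:=v_i^0\alpha\colon A_\Sigma\to R_i$. By Lemma~\ref{lem:module}, we have $v_i(E_j)=0$ for $j\neq i$, while $v_i(E_i)$ is the product of $4(1-q_1)(1-q_i)\Pi$ with a unit. In particular, $\chi_iv_i(E_i)\neq0$ for each of our triples. For $u\in\cU_i$, define
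\[
f_u:=\frac{\chi_iv_i(\eta_u)}{\chi_iv_i(E_i)}\in\K .
\]
Recall the last sentence of Construction~\ref{cons:characters}. For $u\in\cU_1$, it shows that $f_u$ is obtained by substituting $x=s^c$ in an element of $\Bbbk(x)$ that does not depend on $(c,m)$. The analogous statement holds for $u\in\cU_3$, with $\Bbbk(y)$ in place of $\Bbbk(x)$.

Fix $(c,m)\in\cP$. All three maps $v_i^0$ vanish on $\cl u$ and $\cl{q_1}$, and hence on $\eta_u$. Every graph of $\cC$ has a leaf that is a multiple of some $\eta_u$. Lemma~\ref{lem:base} and~\eqref{eq:formula} thus give
\[
\cT_{X_{L'}}(\chi_1v_1^0,\chi_2v_2^0,\chi_3v_3^0)=0 .
\]
By Proposition~\ref{prop:invariance}, followed by Lemma~\ref{lem:base} and~\eqref{eq:formula} once more, we deduce that
\[
0=\cT_{X_{L_n}}(\chi_1v_1,\chi_2v_2,\chi_3v_3)=\theta(\cC_n)(\chi_1v_1,\chi_2v_2,\chi_3v_3).
\]
The right hand side is a sum of determinants, one for each graph of $\cC_n$. For at least two values of $j$, the $j$-th leaf of the graph is a multiple of $E_j$, so the $j$-th column of the matrix is zero off the diagonal. Each determinant is therefore the product of its diagonal entries. The polynomials $x^nP$ and $P_u$ appear on the second leaf, and $\chi_2$ evaluates them at $(s^c,s^m)$. Dividing by $\prod_i\chi_iv_i(E_i)$, we obtain
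\[
s^{cn}P(s^c,s^m)+\sum_{u\in\cU}P_u(s^c,s^m)f_u=0 .
\]
This holds for every $(c,m)\in\cP$, so the program halts on $n$ by Proposition~\ref{prop:equation}~(2).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:program}]
Let $L'$ and $L_n$ be as in Construction~\ref{cons:links}. Their diagrams are computable by Lemma~\ref{lem:realisation}. The manifold $X_{L_n}$ is obtained from $X_{L'}$ by surgery on a single null Y-graph. The first item of Theorem~\ref{thm:main} therefore follows from Construction~\ref{cons:replacement} and Propositions~\ref{prop:cobordism}~(1) and~\ref{prop:abelian}.

Proposition~\ref{prop:yes} shows that (i) implies (ii), and (ii) implies (iii) by definition. Proposition~\ref{prop:sigma} shows that (iii) implies (iv), and Proposition~\ref{prop:no} shows that (iv) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:incomplete}]
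For the theorem, apply Theorem~\ref{thm:program} to a program whose halting set $S$ is not recursive. Like any halting set, $S$ is recursively enumerable.

Given an algorithm as in the corollary, the integers $n$ such that it terminates on $L_n$ form a recursively enumerable subset of the complement of $S$. If this subset missed only finitely many elements of the complement, then the complement would be recursively enumerable and $S$ would be recursive.
\end{proof}

\end{document}
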